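\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}
\usepackage{enumitem,booktabs}
\usepackage[top=2.5cm,bottom=2.5cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\setenumerate[1]{label=(\roman*),font=\normalfont}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
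\newcommand{\dH}{d_{\mathrm{H}}}
\newcommand{\dG}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\PGW}{PGW}
\DeclareMathOperator{\Scale}{Scale}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mass}{mass}

\begin{document}
\title{A short proof of the scaling limit of the Wired Minimal Spanning Forest
of the Poisson Weighted Infinite Tree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Angel and S\'enizergues proved that the root component of the Wired Minimal
Spanning Forest (WMSF) of the Poisson Weighted Infinite Tree (PWIT) has a scaling
limit, jointly with the invasion percolation cluster of the root. We give a short
proof of their theorem. When time is measured by the survival probability of a
Poisson--Galton--Watson tree, the discrete and continuous aggregation processes
solve equations of the same form, driven by one Poisson process. A single first
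moment formula then controls both the distances and the measure. The constant in
the normalization of the measure turns out to be $1/2$.
\end{abstract}

\section{Introduction}

In a finite connected graph with distinct edge weights, exactly one spanning tree
has the least total weight. It is called the minimal spanning tree. Let $M_n$ be
this tree for the complete graph on $n$ vertices with i.i.d.\ uniform weights. We
equip trees with the graph distance and the counting measure. The notation
$\Scale(a,b;\mathsf X)$ means that the distances of $\mathsf X$ are multiplied by
$a$ and its measure by $b$.

\paragraph{The compact scaling limit.}
Addario-Berry, Broutin, Goldschmidt and Miermont \cite{ABGM} showed that
$\Scale(n^{-1/3},n^{-1};M_n)$ converges to a compact random tree. Broutin and
Marckert \cite{BM} later constructed that tree from a Brownian motion with
parabolic drift.

\paragraph{The local limit.}
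Without rescaling, $M_n$ converges locally to the root component $\rM^\infty$ of
the WMSF of the PWIT \cite{AldSt,AB,NT}. The volume growth of $\rM^\infty$ is
cubic up to lower order factors \cite{AB,NT}, and Makowiec \cite{Mak} recently
found the asymptotics of the expected volume of a ball.

\paragraph{The non-compact scaling limit.}
Angel and S\'enizergues \cite{AS} proved that $\rM^\infty$ has a scaling limit of
its own, made of Brownian trees. (For invasion percolation on a regular tree, a
scaling limit had been obtained in \cite{AGM}.) The purpose of this paper is to
prove their theorem, including the existence of the limit, by a shorter argument.
No result of \cite{AS} is used.

\subsection{Structure of the root component}

In the PWIT, each vertex has infinitely many children, and the weights of the
edges leading to them form a unit rate Poisson process on $(0,\infty)$,
independently for different vertices. Invasion percolation from a vertex grows a
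cluster by repeatedly adding the lightest edge that leaves it. Let $\rT^\infty$ be
the cluster of the root. The WMSF is the union of the clusters of all vertices, and
$\rM^\infty\supset\rT^\infty$ is its root component.

\paragraph{Ponds.}
The tree $\rT^\infty$ has a unique infinite ray from the root. An edge of this ray
is \emph{forward maximal} if it is heavier than all the edges of $\rT^\infty$
beyond it. Let $\alpha_1>\alpha_2>\cdots$ be the weights of these edges. Deleting
them cuts $\rT^\infty$ into the \emph{ponds} $\rT^\bullet_{\alpha_k}$, and
$\rM^\infty$ into finite trees
$\rM^\bullet_{\alpha_k}\supset\rT^\bullet_{\alpha_k}$. Both are rooted at the first
vertex of the ray that they contain, and pointed at the last one.

\paragraph{Their distribution.}
Write $\PGW(s)$ for a Galton--Watson tree with Poisson$(s)$ offspring. For $s>1$,
let $\theta=\theta(s)$ be its survival probability and let $s^*=s(1-\theta)<1$.
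Differentiating $1-\theta=e^{-s\theta}$ gives
\begin{equation}\label{eq:theta}
\frac{1-\theta(s)}{1-s^*}=\frac{\theta'(s)}{\theta(s)}.
\end{equation}
Let $N_s$ have the size-biased law of the number of vertices of $\PGW(s^*)$:
\begin{equation}\label{eq:N}
\P(N_s=n)=(1-s^*)\,n\,\P(|\PGW(s^*)|=n)
=(1-s^*)\frac{e^{-s^*n}(s^*n)^{n-1}}{(n-1)!}.
\end{equation}
By \eqref{eq:theta} and $s^*e^{-s^*}=se^{-s}$, this equals
$\frac{\theta(s)}{\theta'(s)}\frac{e^{-sn}(sn)^{n-1}}{(n-1)!}$, which is the form
used in the references below. Our starting point is the same as that of \cite{AS}.

\begin{theorem}[\cite{ABGK,AB}; see {\cite[Sections~2.1 and~2.2]{NT}}]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item The variables $\theta(\alpha_1)$, $\theta(\alpha_2)/\theta(\alpha_1)$,
$\theta(\alpha_3)/\theta(\alpha_2),\dots$ are i.i.d.\ uniform on $(0,1)$. Given
them, the pairs $(\rT^\bullet_{\alpha_k},\rM^\bullet_{\alpha_k})$ are independent,
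with the following laws.
\item The pond $\rT^\bullet_\alpha$ is a $\PGW(1)$ tree conditioned to have
$N_\alpha$ vertices, pointed at a uniform vertex.
\item The tree $\rM^\bullet_\alpha$ is the final state of a process started from
$\rT^\bullet_\alpha$ at time $\alpha$. At time $s$, each vertex present receives,
at rate $1-\theta(s)$, a new edge leading to the root of an independent
$\PGW(s^*)$ tree.
\end{enumerate}
\end{theorem}

\subsection{Summary of the results}\label{sec:summary}

We first recall the limit defined in \cite{AS}. The Brownian tree of mass $y$ is
the rooted tree coded by $2\sqrt y\,\mathbf e$, where $\mathbf e$ is a normalized
Brownian excursion. It carries $y$ times the image of Lebesgue measure on $[0,1]$.

\paragraph{The pair $(\cT^\bullet,\cM^\bullet)$.}
Let $X$ have density $e^{-x/2}/\sqrt{2\pi x}$ on $(0,\infty)$, so that $\E X=1$.
Let $\cT^\bullet$ be a Brownian tree of mass $X$, pointed at a uniform point. Take
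an independent Poisson process $\sQ$ on $(1,\infty)\times(0,\infty)^2$ with
intensity $(2\pi y^3)^{-1/2}e^{-t^2y/2}\,\dd t\,\dd\ell\,\dd y$. The \emph{weight
process} is the adapted solution of
\begin{equation}\label{eq:ASweight}
\cW_t=X+\sum_{(s,\ell,y)\in\sQ,\ s\le t}y\,\ind{\ell<\cW_{s-}},\qquad t\ge1.
\end{equation}
Given $\cW$, take for each jump time $t$ an independent Brownian tree of mass
$\cW_t-\cW_{t-}$. Glue its root to a point sampled from the normalized sum of the
measures of $\cT^\bullet$ and of the earlier trees. Then $\cM^\bullet$ is the
completion of the resulting space, with the root and marked point of $\cT^\bullet$.
Its measure is the weak limit of $\nu_t/t$, where $\nu_t$ is the sum of the
measures of the trees present at time $t$.

\paragraph{The pair $(\cT^\infty,\cM^\infty)$.}
Let $\sP$ be a Poisson process on $(0,\infty)$ with intensity $\dd x/x$. For each
$x\in\sP$, take an independent copy of $(\cT^\bullet,\cM^\bullet)$ and form the
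\emph{link} $\Scale(x^{-1},x^{-3};\cM^\bullet)$. The space $\cM^\infty$ is the
\emph{chain} of these links. That is, the marked point of each link is glued to the
root of the link with the next smaller index, the measures are added, and the limit
of the roots as $x\to\infty$ is adjoined as the root. Chaining the subtrees
$\Scale(x^{-1},x^{-2};\cT^\bullet)$ in the same way gives $\cT^\infty$.

\begin{theorem}[Angel and S\'enizergues \cite{AS}]\label{thm:main}
The spaces $\cT^\infty$ and $\cM^\infty$ are well defined. As $r\to0$,
\[
\Big(\Scale(r,r^2;\rT^\infty),\ \Scale(r,2r^3;\rM^\infty)\Big)
\longrightarrow(\cT^\infty,\cM^\infty)
\]
in distribution, for the local Gromov--Hausdorff--Prokhorov topology on each
coordinate.
\end{theorem}

In \cite{AS} the factor $2r^3$ appears as $r^3/C_0$, with $C_0$ given by an
integral. The two agree, by \eqref{eq:theta} and
$s=-\log(1-\theta)/\theta=1+\theta/2+O(\theta^2)$:
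\[
C_0:=\exp\int_1^\infty\Big(\frac{1-\theta(s)}{1-s^*}-\frac{\ind{s\le2}}{s-1}\Big)\dd s
=\lim_{\alpha\downarrow1}\frac{\alpha-1}{\theta(\alpha)}=\frac12 .
\]
The fractal dimensions and higher moments of $\cM^\bullet$, also studied in
\cite{AS}, are not needed for Theorem~\ref{thm:main} and are not treated here.

\paragraph{The method.}
There are three steps.
\begin{itemize}
\item We run the discrete process on the clock $t=\theta(s)/(2r)$. By
\eqref{eq:theta}, each unit of mass then produces new mass at mean rate
\emph{exactly} $1/t$, as in the continuum. All the models $r\ge0$ can therefore be
built from one Poisson process and estimated together, and Gronwall's lemma
compares their masses. This replaces the convergence of generators and the separate
discrete estimates of \cite{AS}.
\item We sum the fourth powers of the heights of the attached trees, with a weight
that grows geometrically with the generation. The mean of this sum is an explicit
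integral. This replaces the tail bounds on the weight process and the analysis of
weighted recursive trees by scales.
\item We write $\nu_t(f)/t$, for Lipschitz $f$, as an $L^2$ martingale plus an
absolutely convergent series. This replaces the P\'olya urns and the covering
argument.
\end{itemize}
The same clock makes the indices of the discrete links exactly Poisson, so
Campbell's formula handles the chain.

\paragraph{Borrowed ideas.}
We take from \cite{AS} the reduction to one link, the phantom roots, the
representation \eqref{eq:ASweight} and the martingale $\cW_t/t$.
Lemma~\ref{lem:weights} extends the $L^1$ Lipschitz estimate by which they solve
\eqref{eq:ASweight}. Counting the discrete tree by generations is due to
Addario-Berry \cite[(7.1)]{AB}. Obtaining compactness from the geometric decay of
a sum of $p$-th powers is standard for recursively built trees, see Rembart and
Winkel \cite{RW}. Placing the pieces of a tree in separate coordinates of an
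$\ell^1$ space goes back to Aldous \cite{Ald1}.

\subsection{Organization of the paper}
Section~\ref{sec:constr} builds all the aggregation processes on one probability
space. Section~\ref{sec:est} proves two estimates, uniform in $r$, and deduces that
$\cM^\bullet$ exists. Section~\ref{sec:conv} proves the convergence of one link and
then Theorem~\ref{thm:main}. Throughout, $C$ is an absolute constant that may
change from line to line.

\begin{table}[htbp]
\caption{Main notation. The dependence on $r$ is shown by a superscript when needed.}
\centering
\begin{tabular}{ll}
\toprule
$r\in[0,\frac12)$, $t_*=\frac1{2r}$ & length of an edge and final time ($r=0$, $t_*=\infty$ in the continuum)\\
$t_v$, $m_v$, $h_v$, $|v|$ & arrival time, mass, height and generation of block $v$\\
$w_v$ & $m_v$ if block $v$ is kept, and $0$ otherwise\\
$W_t$, $\nu_t$ & total mass and mass measure at time $t$\\
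$K_v$, $K$, $\mu$ & block $v$ after gluing, the whole aggregate, its final measure\\
\bottomrule
\end{tabular}
\end{table}

\section{Constructions and coupling}\label{sec:constr}

\subsection{Reminder about the topologies}\label{sec:top}

For two compact rooted metric spaces with finite measures, $\dG^c$ is the infimum,
over isometric embeddings in a common space, of the sum of three terms: the distance
between the roots, the Hausdorff distance $\dH$ and the Prokhorov distance. The
local distance is defined on complete, locally compact, rooted length spaces whose
balls have finite measure, by
\[
\dG(\mathsf X,\mathsf Y)=\int_0^\infty e^{-R}
\big(1\wedge\dG^c(\mathsf X^{(R)},\mathsf Y^{(R)})\big)\,\dd R .
\]
Here $\mathsf X^{(R)}$ is the closed ball of radius $R$ around the root. On compact
length spaces, $\dG$ and $\dG^c$ induce the same topology
\cite[Proposition~2.10]{ADH}. In Theorem~\ref{thm:main}, discrete trees are made
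into length spaces by filling in their edges. Until Section~\ref{sec:chain} we work
with vertex sets.

We also use a standard fact (see \cite[Section~5.1]{AGS}). On a separable metric
space there is a countable family $\cD\ni1$ of $1$-Lipschitz functions with values
in $[-1,1]$ such that, for finite measures, $\mu_n\to\mu$ weakly if and only if
$\mu_n(f)\to\mu(f)$ for all $f\in\cD$.

\subsection{The blocks}

Let $\mathsf t_n$ be a $\PGW(1)$ tree conditioned to have $n$ vertices, listed as
$u_1,\dots,u_n$ in depth-first order. Add a massless parent $u_0$ to its root. We
call $u_0$ the \emph{phantom root}, and let $\ell_i$ be the distance from $u_0$ to
$u_i$. We use two classical results:
\begin{itemize}
\item the process $(n^{-1/2}\ell_{\lceil nx\rceil})_{x\in[0,1]}$ converges in
distribution to $2\mathbf e$ \cite{Ald3,Duq};
\item for some $c>0$, $\P(\max_i\ell_i\ge y)\le Ce^{-cy^2/n}$ for all $n$ and $y\ge0$
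\cite[Theorem~1.2]{ADJ}.
\end{itemize}
By Skorokhod's theorem, we may realize the $\mathsf t_n$ and $\mathbf e$ so that the
convergence is almost sure and uniform. For $x\le y$ in $[0,1]$, define symmetric
pseudo-distances by
\[
d_n(x,y)=n^{-1/2}\,\mathrm{dist}(u_{\lceil nx\rceil},u_{\lceil ny\rceil}),\qquad
d_\infty(x,y)=2\mathbf e_x+2\mathbf e_y-4\min_{[x,y]}\mathbf e .
\]
Since $\mathrm{dist}(u_i,u_j)$ is within $2$ of
$\ell_i+\ell_j-2\min_{i\le k\le j}\ell_k$, we have $d_n\to d_\infty$ uniformly.

Let $\bB$ be the closure, for the uniform norm, of the step functions
$x\mapsto g(\lceil nx\rceil)$, $n\ge1$, on $[0,1]$. It is a separable Banach space
containing the continuous functions. For $n\le\infty$, define $\psi_n:[0,1]\to\bB$ by
$\psi_n(x)=d_n(x,\cdot)-d_n(0,\cdot)$. Then $\psi_n(0)=0$ and
$\|\psi_n(x)-\psi_n(y)\|=d_n(x,y)$, so $\psi_n$ parametrizes an isometric copy of
the tree. Moreover $\psi_\infty$ is continuous and $\psi_n\to\psi_\infty$ uniformly.

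Let $V$ be an independent uniform variable on $(0,1)$, and write
$\omega=(V,(\mathsf t_n)_n,\mathbf e)$. For $\eps\in(0,\frac12)$, let $s$ solve
$\theta(s)=2\eps$, let $N$ be the $V$-quantile of the law \eqref{eq:N}, and set
\[
X^\eps=\eps^2N,\qquad \Psi^\eps=\sqrt{X^\eps}\,\psi_N .
\]
This describes $\mathsf t_N$ with edges of length $\eps$ and vertices of mass
$\eps^2$. For $\eps=0$, let $X^0$ be the $V$-quantile of the law of $X$, and set
$\Psi^0=\sqrt{X^0}\,\psi_\infty$. In both cases let $H^\eps=\sup_x\|\Psi^\eps(x)\|$.

\begin{lemma}\label{lem:block}
Almost surely, $X^\eps\to X^0$ and $\Psi^\eps\to\Psi^0$ uniformly as $\eps\to0$. For
all $\eps\in[0,\frac12)$, we have $\E X^\eps\le1$ and
$\E[(H^\eps)^4\mid X^\eps]\le C(X^\eps)^2$.
\end{lemma}

\begin{proof}
From $s^*=-(1-\theta)\log(1-\theta)/\theta$ we get
$1-s^*=\sum_{k\ge1}\frac{\theta^k}{k(k+1)}$. So $1-s^*\ge\eps$, and $1-s^*\sim\eps$
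as $\eps\to0$. The second moment of $|\PGW(s^*)|$ is $(1-s^*)^{-3}$, whence
$\E X^\eps=\eps^2(1-s^*)^{-2}\le1$. For fixed $x>0$ and $n=\lceil x/\eps^2\rceil$,
Stirling's formula gives
\[
\P(N_s=n)=\frac{1-s^*}{s^*}\,\big(s^*e^{1-s^*}\big)^n\,\frac{n^ne^{-n}}{n!}
\sim\eps^2\,\frac{e^{-x/2}}{\sqrt{2\pi x}} .
\]
By Scheff\'e's lemma, $X^\eps\to X$ in law, so the quantiles converge. In particular
$N\to\infty$, and $\Psi^\eps\to\Psi^0$. Finally, $\E\sup_x\|\psi_n(x)\|^4\le C$ for
finite $n$ by the tail bound above, and for $n=\infty$ by Fatou's lemma.
\end{proof}

\subsection{The aggregation processes}\label{sec:agg}

The following randomness does not depend on $r$. Take a Poisson process of atoms
$(t_v,z_v,U_v,\omega_v)$ with intensity
\[
\frac{\dd t}{t}\,\dd z\,\dd U\,\P(\dd\omega),\qquad t>1,\quad z>0,\quad U\in(0,1).
\]
Add an independent \emph{seed}, labelled $o$, with $t_o=1$, a uniform variable $U_o$
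and a copy $\omega_o$ of $\omega$. We use the natural filtration in $t$. The $i$-th
atom to arrive with $z\in(k-1,k]$ gets the label $v=(k,i)$, so that each label is
known at the arrival time.

Fix $r\in[0,\frac12)$, put $t_*=1/(2r)\in(1,\infty]$ and discard the atoms with
$t_v\ge t_*$. Below, $t$ is finite and lies in $[1,t_*]$. The \emph{block} given by
$\omega$ at a time $t<t_*$ has mass, parametrization and height
\[
m=t^{-2}X^{rt}(\omega),\qquad \phi=t^{-1}\Psi^{rt}(\omega),\qquad
h=t^{-1}H^{rt}(\omega).
\]
We write $m_v,\phi_v,h_v$ for their values at $(t_v,\omega_v)$. For fixed $t$,
Lemma~\ref{lem:block} and Jensen's inequality give
\begin{equation}\label{eq:mom}
\E m\le t^{-2},\qquad \E[h^4\mid m]\le Cm^2,\qquad \E h\le C/t .
\end{equation}

\paragraph{The weight process.}
Consider the equation
\begin{equation}\label{eq:W}
W_t=\sum_{t_v\le t}w_v,\qquad\text{where } w_o=m_o\text{ and }
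w_v=m_v\ind{z_vm_v<W_{t_v-}}\text{ for }v\neq o .
\end{equation}
Its key feature is that $\int_0^\infty m\ind{zm<W}\,\dd z=W$ for every $m>0$.
Iterate \eqref{eq:W} starting from the constant process $m_o$. The iterates are
adapted and increase. By the compensation formula \cite[Section~II.3]{IW} and
induction, their means at time $t$ are at most $t\,\E m_o$. By monotone convergence
their limit $W$ solves \eqref{eq:W}, and $\E W_t=\E m_o+\int_1^t\E W_s\,\dd s/s$.
Hence
\begin{equation}\label{eq:mean}
\E W_t=t\,\E m_o\le t .
\end{equation}
Any finite adapted solution dominates the iterates. It also has mean at most
$t\,\E m_o$, by Gronwall's lemma applied after stopping it above a large level. So
it equals $W$.

\paragraph{Generations.}
Say that $v$ is \emph{kept} if $w_v>0$, and then put $J_v=(W_{t_v-},W_{t_v}]$, with
$W_{1-}=0$. The intervals $J_u$ with $t_u<t$ cover almost all of $(0,W_{t-})$, and
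$W$ does not depend on the variables $U_v$. So for a kept $v\ne o$, the point
$y_v=U_vW_{t_v-}$ is almost surely interior to some $J_p$ with $t_p<t_v$. We call $p$
the \emph{parent} of $v$, and set $\xi_v=(y_v-W_{t_p-})/w_p\in(0,1)$. The
\emph{generation} $|v|$ is the number of steps from child to parent that lead from
$v$ to $o$; a priori it may be infinite. Integrating out $z$ and $U$ in the
compensation formula gives, for every predictable $G\ge0$,
\begin{equation}\label{eq:comp}
\E\sum_{v\ne o}w_v\,G(t_v,y_v,\omega_v)
=\E\int_1^{t_*}\frac{\dd t}{t}\int_0^{W_{t-}}\dd y\int\P(\dd\omega)\,G(t,y,\omega).
\end{equation}

\begin{lemma}[First moment formula]\label{lem:first}
Almost surely, every kept block has finite generation. For $\lambda\ge1$ and every
measurable $F\ge0$,
\[
\E\sum_{v\neq o\ \mathrm{kept}}\lambda^{|v|-1}w_v\,F(t_v,\omega_v)
=\E m_o\int_1^{t_*}t^{\lambda-1}\,\E F(t,\omega)\,\dd t .
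\]
\end{lemma}

\begin{proof}
Let $g_n(t)=\E\sum_{|v|=n,\,t_v\le t}w_v$. Take for $G$ the function $F$ times the
indicator that $y$ lies in an interval $J_u$ with $t_u<t$ and $|u|=n-1$. Then
\eqref{eq:comp} becomes
\[
\E\sum_{|v|=n}w_vF(t_v,\omega_v)=\int_1^{t_*}g_{n-1}(t)\,\E F(t,\omega)\,\frac{\dd t}{t}.
\]
In particular $g_n(t)=\int_1^tg_{n-1}(s)\,\dd s/s$, so
$g_n(t)=\E m_o\,(\log t)^n/n!$. These terms add up to $\E W_t$, which leaves no mass
for infinite generations. Now multiply the display by $\lambda^{n-1}$ and sum over
$n\ge1$.
\end{proof}

\paragraph{Gluing.}
Let $\bV$ be the $\ell^1$ sum of copies of $\bB$ indexed by the labels, and let
$\iota_v:\bB\to\bV$ be the inclusion of coordinate $v$. This is a fixed separable
Banach space. For kept $v$ with parent $p$, define by induction on the generation
\begin{equation}\label{eq:glue}
\Phi_o=\iota_o\phi_o,\qquad \rho_v=\Phi_p(\xi_v),\qquad \Phi_v=\rho_v+\iota_v\phi_v .
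\end{equation}
Set
\[
K_v=\Phi_v([0,1]),\qquad K=\overline{\bigcup_{v\ \mathrm{kept}}K_v},\qquad
\nu_t=\sum_{t_v\le t}w_v\,(\Phi_v)_*\mathrm{Leb}.
\]
The root is $0$ and the marked point is $\Phi_o(U_o)$. The $v$-th coordinate of a
point records its projection on block $v$. The norm of $\bV$ therefore induces the
distance obtained by gluing the root of each block $v$ at $\rho_v$. Given the blocks
that arrived earlier, $\rho_v$ has law $\nu_{t_v-}/W_{t_v-}$.

For $r=0$, this is the construction of Section~\ref{sec:summary}. Indeed, the mass
of a block arriving at time $t$ has density $t\,e^{-t^2y/2}/\sqrt{2\pi y}$. So the
points $(t_v,z_vm_v,m_v)$ form a Poisson process with intensity
\[
\frac{\dd t}{t}\cdot\frac{\dd\ell}{y}\cdot\frac{t\,e^{-t^2y/2}}{\sqrt{2\pi y}}\,\dd y,
\]
which is that of $\sQ$, and \eqref{eq:W} is \eqref{eq:ASweight}. The excursions and
the variables $U_v$ are i.i.d.\ marks independent of these points. They provide the
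Brownian trees and the gluing points.

\section{The tree \texorpdfstring{$\cM^\bullet$}{M} and uniform estimates}\label{sec:est}

\subsection{The two estimates}

For $T\ge1$, call a kept block $v$ \emph{large} if $v=o$, or if $t_v\le T$ and
$w_v>T^{-2}$. Call the other kept blocks \emph{small}. There are finitely many large
blocks, so their union $K_{[T]}$ is compact. Let $\cD$ be the family of test
functions on $\bV$ from Section~\ref{sec:top}.

\begin{proposition}\label{prop:est}
Let $r\in[0,\frac12)$ and let $T\in[1,t_*]$ be finite.
\begin{enumerate}
\item\label{it:dist} We have $\E\,\dH(K,K_{[T]})\le CT^{-1/8}$, and $K$ is almost
surely compact.
\item\label{it:meas} If $r>0$, put $\mu=\nu_{t_*}/t_*$. If $r=0$, then $\nu_t/t$
almost surely converges weakly, as $t\to\infty$, to a non-zero finite measure $\mu$
on $K$. In both cases, for all $f\in\cD$,
\[
\E\,\big|\mu(f)-\nu_T(f)/T\big|\le C/T .
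\]
\end{enumerate}
\end{proposition}

For $r=0$, this shows that $\cT^\bullet=(K_o,\nu_1)$ and $\cM^\bullet=(K,\mu)$ are
well-defined compact measured spaces. They are length spaces, since this property is
preserved by gluing and by completion. As $\mu\ne0$, we can also write $\mu$ as
$\lim_t(W_t/t)$ times the probability measure $\lim_t\nu_t/W_t$, as is done in
\cite{AS}. Taking $T=1$ and $f=1$, so that $K_{[1]}=K_o$, and using \eqref{eq:mom},
we obtain
\begin{equation}\label{eq:size}
\E\big[\diam K+\nu_1(1)+\mu(1)\big]\le C\qquad\text{for all }r\in[0,\tfrac12).
\end{equation}

\subsection{Distances}

\begin{proof}[Proof of Proposition~\ref{prop:est}\,\ref{it:dist}]
Let $\lambda=3/2$ and $S=\sum_{v\ \mathrm{small}}\lambda^{|v|-1}h_v^4$. Apply
Lemma~\ref{lem:first} to $F=(h^4/m)\ind{t>T\text{ or }m\le T^{-2}}$. By
\eqref{eq:mom}, we have $\E F(t,\omega)\le C(t\vee T)^{-2}$. Hence
\[
\E S\le C\int_1^\infty t^{1/2}(t\vee T)^{-2}\,\dd t\le CT^{-1/2}.
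\]
From a point of any block, follow the path to the root until it enters a large block.
It crosses at most one small block in each generation $n\ge1$, and that block has
height at most $\lambda^{-(n-1)/4}S^{1/4}$. Summing over $n$ gives
$\dH(K,K_{[T]})\le CS^{1/4}$, and Jensen's inequality gives the bound.

If $r>0$, each kept block has mass at least $r^2$, so $K$ is finite by
\eqref{eq:mean}. If $r=0$, the compact sets $K_{[T]}$ increase with $T$, so
$\dH(K,K_{[T]})\to0$ almost surely. The closed set $K$ is thus totally bounded, hence
compact.
\end{proof}

\subsection{The measure}

\begin{proof}[Proof of Proposition~\ref{prop:est}\,\ref{it:meas}]
For $f\in\cD$ and kept $v$, let $\bar f_v=\int_0^1f(\Phi_v(x))\,\dd x$, so that
$\nu_t(f)=\sum_{t_v\le t}w_v\bar f_v$. Writing $1/t=1/t_v-\int_{t_v}^ts^{-2}\dd s$ in
each term, we get
\[
\frac{\nu_t(f)}{t}=\nu_1(f)
+\underbrace{\sum_{1<t_v\le t}\frac{w_v}{t_v}\big(\bar f_v-f(\rho_v)\big)}_{A_t}
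+\underbrace{\sum_{1<t_v\le t}\frac{w_v}{t_v}f(\rho_v)
-\int_1^t\frac{\nu_s(f)}{s^2}\,\dd s}_{L_t}.
\]
Since $f$ is $1$-Lipschitz, $|\bar f_v-f(\rho_v)|\le h_v$. Lemma~\ref{lem:first} with
$\lambda=1$ and \eqref{eq:mom} bound the mean total variation of $A$ after time $T$ by
\[
\E\sum_{t_v>T}\frac{w_vh_v}{t_v}\le\int_T^\infty\frac{C}{s^2}\,\dd s=\frac CT .
\]
Next, $f(\rho_v)$ is a predictable function of $(t_v,y_v)$, whose integral over
$y\in(0,W_{t-})$ is $\nu_{t-}(f)$. By \eqref{eq:comp}, the integral in $L_t$ is
therefore the compensator of the sum. So $L$ is a compensated Poisson integral, and
a martingale. The $L^2$ isometry and Lemma~\ref{lem:first} give, for $t\ge T$,
\[
\E(L_t-L_T)^2\le\E\sum_{t_v>T}\frac{w_vm_v}{t_v^2}
\le\int_T^\infty\frac{\dd s}{s^4}=\frac1{3T^3}.
\]
Together, these bounds give $\E|\nu_t(f)/t-\nu_T(f)/T|\le C/T$. This settles the case
$r>0$.

For $r=0$, the same bounds show that $A_t$ and $L_t$ converge almost surely, for all
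$f\in\cD$. The measures $\nu_t/t$ live on the compact set $K$ and their masses
converge, so they are relatively compact. All limit points agree on $\cD$, so there
is a weak limit $\mu$. The stated inequality follows from Fatou's lemma. Finally, for
$f=1$ we have $A=0$, so $\E(T\mu(1)-W_T)^2\le1/(3T)\to0$. Since $W_T\ge m_o>0$, this
forces $\mu(1)>0$ almost surely.
\end{proof}

\section{The root component and its scaling limit}\label{sec:conv}

\subsection{The discrete links}

\begin{lemma}\label{lem:discrete}
Let $r>0$ and $\theta(\alpha)=2r$. The pair $\big((K_o,\nu_1),(K,\mu)\big)$ has the
law of
\[
\big(\Scale(r,r^2;\rT^\bullet_\alpha),\ \Scale(r,2r^3;\rM^\bullet_\alpha)\big),
\]
with a phantom root added to both trees.
\end{lemma}

\begin{proof}
Set $t=\theta(s)/(2r)$, which maps $s\in[\alpha,\infty)$ onto $t\in[1,t_*)$. The
block at time $t$ is a conditioned $\PGW$ tree with $N_s$ vertices and a phantom
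root. Its edges have length $r$ and its vertices have mass $r^2$. In particular the
seed is the rescaled pond. When $k$ vertices are present, a block with $n$ vertices
is kept if $z<k/n$, and its phantom root is then glued to a uniform vertex. By
\eqref{eq:N} and \eqref{eq:theta}, this happens at rate
\[
\frac kn\,\P(N_s=n)\,\frac{\dd t}{t}
=k\,(1-s^*)\,\P(|\PGW(s^*)|=n)\,\frac{\theta'(s)}{\theta(s)}\,\dd s
=k\,(1-\theta(s))\,\P(|\PGW(s^*)|=n)\,\dd s .
\]
The law of a $\PGW$ tree given its size does not depend on the parameter. So these
are the dynamics of Theorem~\ref{thm:known}\,(iii). Under $\mu$, each vertex has mass
$r^2/t_*=2r^3$.
\end{proof}

\subsection{Convergence of the weights}

From now on, a superscript shows the dependence on $r$.

\begin{lemma}\label{lem:weights}
For every $T\ge1$, we have $\E\sum_{t_v\le T}|w^r_v-w^0_v|\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
For $a,b,A,B>0$, the identity $|p-q|=p+q-2(p\wedge q)$ gives
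\[
\int_0^\infty\big|a\ind{za<A}-b\ind{zb<B}\big|\,\dd z
=A+B-2(a\wedge b)\Big(\frac Aa\wedge\frac Bb\Big)
\le|A-B|+2B\Big(1-\frac{a\wedge b}{a\vee b}\Big).
\]
Take $r$ small enough that $T<t_*$. For $t\le T$, let
$\Delta(t)=\E\sum_{t_v\le t}|w^r_v-w^0_v|$, so that
$\E|W^r_{t-}-W^0_{t-}|\le\Delta(t)\le2t$. Let
$\kappa(\eps)=1-\E\big[(X^\eps\wedge X^0)/(X^\eps\vee X^0)\big]$. The compensation
formula, the inequality above and \eqref{eq:mean} give
\[
\Delta(t)\le\E|X^r-X^0|+\int_1^t\big(\Delta(s)+2s\,\kappa(rs)\big)\frac{\dd s}{s}.
\]
By Gronwall's lemma,
$\Delta(T)\le T\big(\E|X^r-X^0|+2\int_1^T\kappa(rs)\,\dd s\big)$. Since
$\E X^r\le\E X^0$, we have $\E|X^r-X^0|\le2\,\E(X^0-X^r)^+$. Both terms now tend to
$0$, by Lemma~\ref{lem:block} and dominated convergence.
\end{proof}

\subsection{Convergence of one link}

\begin{proposition}\label{prop:link}
As $r\to0$, the following hold in probability in $\bV$. We have $K_o^r\to K_o^0$ and
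$K^r\to K^0$ for $\dH$, we have $\nu^r_1\to\nu^0_1$ and $\mu^r\to\mu^0$ weakly, and
the marked points converge.
\end{proposition}

\begin{proof}
The claims about the seed and the marked point follow from Lemma~\ref{lem:block}. For
the others, it suffices to show that every sequence $r\to0$ has a subsequence along
which they hold. By Lemma~\ref{lem:weights}, we may thus assume that almost surely
\begin{equation}\label{eq:as}
\sum_{t_v\le T}|w^r_v-w^0_v|\to0\qquad\text{for every }T.
\end{equation}
In particular, $W^r\to W^0$ uniformly on bounded intervals.

\emph{Each block converges.} Let $v\ne o$ be kept for $r=0$, with parent $p$. By
\eqref{eq:as}, both are kept for small $r$. The point $y^0_v$ is interior to $J^0_p$,
so $p$ is also the parent of $v$ for small $r$, and $\xi^r_v\to\xi^0_v$. Moreover
$\phi^r_v\to\phi^0_v$ uniformly by Lemma~\ref{lem:block}, and $\Phi^0_p$ is
continuous. Induction on $|v|$ in \eqref{eq:glue} shows that $\Phi^r_v\to\Phi^0_v$
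uniformly.

\emph{The sets.} Fix $T$. Almost surely no $w^0_v$ equals $T^{-2}$, and those with
$t_v\le T$ are summable. By \eqref{eq:as}, the finite set of large blocks is the same
for small $r$ as for $r=0$. Hence $\dH(K^r_{[T]},K^0_{[T]})\to0$ almost surely. By
Proposition~\ref{prop:est}\,\ref{it:dist}, the distances $\dH(K^r,K^r_{[T]})$ and
$\dH(K^0,K^0_{[T]})$ have mean at most $CT^{-1/8}$. Letting $r\to0$ and then
$T\to\infty$ gives $K^r\to K^0$ in probability.

\emph{The measures.} Fix $T$ and $f\in\cD$. For each $v$ kept at $r=0$, we have
$\bar f^r_v\to\bar f^0_v$, and these numbers are bounded by $1$. With \eqref{eq:as}
and dominated convergence, this gives $\nu^r_T(f)\to\nu^0_T(f)$ almost surely. By
Proposition~\ref{prop:est}\,\ref{it:meas}, letting $r\to0$ and then $T\to\infty$
gives $\mu^r(f)\to\mu^0(f)$ in probability. Along a further subsequence this holds
almost surely for all $f\in\cD$, that is, $\mu^r\to\mu^0$ weakly.
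\end{proof}

\subsection{Convergence to \texorpdfstring{$\cT^\infty$ and $\cM^\infty$}{the limit trees}}
\label{sec:chain}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Give each $x\in\sP$ an independent copy of the randomness of Section~\ref{sec:agg}.
For $r\ge0$ and $x<1/(2r)$, use this copy to form the link
\[
\mathsf L^r_x=\Scale\big(x^{-1},x^{-3};(K^{rx},\mu^{rx})\big).
\]
Let $\mathsf M^r$ be the chain of these links, so that $\mathsf M^0=\cM^\infty$.

By Theorem~\ref{thm:known}\,(i), the points $\theta(\alpha_k)$ form a Poisson process
of intensity $\dd u/u$ on $(0,1)$. So for $r>0$, the points $\theta(\alpha_k)/(2r)$
have the law of $\sP\cap(0,1/(2r))$. By Lemma~\ref{lem:discrete}, given $\sP$, the
link $\mathsf L^r_x$ is distributed as $\Scale(r,2r^3;\rM^\bullet_\alpha)$ with a
phantom root, where $\theta(\alpha)=2rx$. In the chain, the edges at all phantom
roots but the first become the forward maximal edges. Thus $\mathsf M^r$ is
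distributed as $\Scale(r,2r^3;\rM^\infty)$ with one phantom root added. Jointly with
this, the chain of the seeds $\Scale(x^{-1},x^{-2};(K^{rx}_o,\nu_1^{rx}))$ gives
$\Scale(r,r^2;\rT^\infty)$ in the same way, and it gives $\cT^\infty$ for $r=0$. It
suffices to prove that each of the two chains converges in probability.

For $0<a<b\le\infty$, let $\mathsf M^r_{a,b}$ be the chain of the links with index in
$(a,b)$. Let $R^r_{a,b}$ be the distance from its root to its last marked point.

\emph{Finitely many links.} Let $b<\infty$ and condition on $\sP$. For small $r$,
there is a fixed finite number $k$ of links. Embed their chain in the $\ell^1$ sum
$\bV^k$: place the $j$-th link in the $j$-th coordinate, and translate it by the
marked points of the earlier links. Proposition~\ref{prop:link} then shows that
$\dG^c(\mathsf M^r_{a,b},\mathsf M^0_{a,b})\to0$ and $R^r_{a,b}\to R^0_{a,b}$ in
probability.

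\emph{Near the root.} Let
$Z^r_b=\sum_{x>b}(\diam\mathsf L^r_x+\mass\mathsf L^r_x)$. By Campbell's formula and
\eqref{eq:size}, for all $r\ge0$,
\[
\E Z^r_b\le C\int_b^\infty(x^{-1}+x^{-3})\,\frac{\dd x}{x}\le C(b^{-1}+b^{-3}).
\]
In particular $\mathsf M^0_{a,\infty}$ is a compact length space with finite mass.
Also $\dG^c(\mathsf M^r_{a,\infty},\mathsf M^r_{a,b})\le2Z^r_b$ and
$|R^r_{a,\infty}-R^r_{a,b}|\le Z^r_b$. Letting $b\to\infty$, we see that both
convergences of the previous step hold for $b=\infty$.

\emph{Far from the root.} Infinitely many links have index $x<1$. Each of them
contributes to $R^0_{0,\infty}:=\lim_{a\to0}R^0_{a,\infty}$ at least an independent
copy of the positive distance between the root and the marked point of
$\cT^\bullet$. So this limit is infinite almost surely. Every ball of $\cM^\infty$
therefore lies in some $\mathsf M^0_{a,\infty}$, and $\cM^\infty$ is a complete,
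locally compact length space whose balls have finite mass.

For $r>0$, now delete the first phantom root and fill in the edges, keeping the same
notation. This changes $\mathsf M^r_{a,\infty}$ by at most $2r$ for $\dG^c$, and
$R^r_{a,\infty}$ by at most $r$, so both convergences persist. All spaces are now
length spaces. The spaces $\mathsf M^r$ and $\mathsf M^r_{a,\infty}$ have the same
balls of radius less than $R^r_{a,\infty}$. Hence
\[
\dG(\mathsf M^r,\mathsf M^0)\le e^{-R^r_{a,\infty}}
+\dG(\mathsf M^r_{a,\infty},\mathsf M^0_{a,\infty})+e^{-R^0_{a,\infty}} .
\]
The middle term tends to $0$ in probability, since $\dG$ and $\dG^c$ induce the same
topology on compact length spaces. Letting $r\to0$ and then $a\to0$ gives
$\mathsf M^r\to\cM^\infty$ in probability.

Proposition~\ref{prop:link} and \eqref{eq:size} also cover the seeds. So the same
three steps, with $x^{-2}$ in place of $x^{-3}$, show that $\cT^\infty$ is well
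defined and that the chain of the seeds converges to it in probability.
\end{proof}

\end{document}
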